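\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathbf M}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

\title[Complements for fibered Fano threefolds]{A short proof of boundedness of complements for fibered Fano threefolds in positive characteristic}
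\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,B)$ be a projective log canonical threefold pair with hyperstandard coefficients, where $X$ is of Fano type and $-(K_X+B)$ is nef. Jiang proved that in large characteristic such a pair has a monotonic complement of bounded index whenever $K_X+B$ is pulled back from a curve or a surface. We give a shorter proof, which uses no relative complement theorem. For conic fibres we write down the moduli part as a linear system and compare discrepancies by means of logarithmic forms. For del Pezzo fibres we bound its denominator on a model with irreducible fibres, and we deduce its nefness from the connectedness theorem after a Frobenius base change.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The boundary of a projective toric variety $X$ is a member of $|-K_X|$ with log canonical singularities. On a singular Fano variety this linear system may be empty, and one looks instead for $D\in|-nK_X|$ such that $(X,D/n)$ is log canonical. The problem of complements is to find such a divisor, with $D/n$ above a given boundary, while keeping $n$ under control. In characteristic zero it was solved by Shokurov for surfaces \cite{Sho} and by Birkar for varieties of Fano type \cite{BirkarAnti}. In large positive characteristic, Jiang \cite{Jiang} solved it for threefolds that carry a fibration. This paper gives a shorter proof of Jiang's theorem.

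For a finite set $R\subset[0,1]\cap\Q$, the associated \emph{hyperstandard set} is
\[
 \Phi(R)=\{0,1\}\cup\{1-r/l: r\in R,\ l\in\Z_{>0}\}.
\]
A \emph{monotonic $n$-complement} of $(X,B)$ is a divisor $B^+\geq B$ such that $(X,B^+)$ is log canonical (lc) and
\begin{equation}\label{eq:complement}
 n(K_X+B^+)\sim0,\qquad nB^+\geq n\floor B+\floor{(n+1)\{B\}}.
\end{equation}
By a \emph{contraction} we mean a projective morphism $f\colon X\to Z$ satisfying $f_*\OO_X=\OO_Z$. We call $X$ \emph{of Fano type over $Z$} when there is a Kawamata log terminal (klt) pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$, and we omit $Z$ when it is a point.

\begin{theorem}[{\cite[Theorem~1.1]{Jiang}}]\label{thm:main}
For every $R$ there are positive integers $n(R)$ and $p(R)$ for which the following holds over any algebraically closed field of characteristic $p>p(R)$. Let $(X,B)$ be a projective lc threefold pair such that $X$ is of Fano type, $\coeff B\subset\Phi(R)$ and $-(K_X+B)$ is nef. Assume that $K_X+B\sim_{\Q,Z}0$ for some contraction $f\colon X\to Z$ with $0<\dim Z<3$. Then $(X,B)$ has a monotonic $n(R)$-complement.
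\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{Jiang}}]\label{cor:main}
The conclusion remains true if, instead of being given $f$, we assume that $-(K_X+B)$ is neither big nor numerically trivial.
\end{corollary}

\paragraph{\textbf{How the pieces fit together}}
We write $K_X+B$, up to a bounded multiple, as the pullback of $K_Z+B_Z+M$. We then find a complement on $Z$ and pull it back. A minimal model program leaves two kinds of fibres to consider.

For conics, the relevant pluricanonical form is a product of logarithmic forms, up to a function on the base. These functions define the moduli part as an explicit linear system. One calculation with Gauss valuations gives the formula, its index, and the fact that $Z$ is of Fano type (Section~\ref{sec:conic}). We prove this before turning to surfaces, so that it also disposes of fibred surfaces. What remains of the surface theorem is Riemann--Roch in the exceptional case and a single lifting argument (Section~\ref{sec:surfaces}).

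For del Pezzo fibres, we pass to a model on which each fibre is irreducible and computes its own threshold. The only section that has to be lifted from a fibre is then a constant. If the moduli part had negative degree, a Frobenius base change would make $-K$ positive enough to produce a disconnected non-klt locus (Section~\ref{sec:global}).

\medskip
\paragraph{\textbf{Relation to earlier work}}
The proof in \cite{Jiang} rests on a second theorem, on complements near a prescribed fibre of a threefold \cite[Theorem~1.3]{Jiang}. We neither use nor reprove that theorem. This removes the vanishing theorem along an ordered minimal model program, relative surface complements, and the ACC for thresholds. We also do without Benozzo's canonical bundle formula \cite{Benozzo} and without the exact computation of thresholds for wild multisections. The fibration hypothesis has since been removed in \cite{JiangKV}, which credits work of J.~Liu for several of its results and takes Theorem~\ref{thm:main} as an input. No statement from \cite{Jiang,JiangKV} is assumed below. The theorems we quote are collected in Section~\ref{sec:prelim}.

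Several ideas are borrowed. Descent to the base, and the calculation of the discriminant coefficients, come from \cite{PS,BirkarAnti}. From \cite[Section~5]{Jiang} we take the reduction to a bounded generic fibre, the use of bracket monomials, and the observation that a non-split cycle of small weight is harmless in proving that the base is of Fano type. Lemmas~\ref{lem:curve} and~\ref{lem:RR} also follow \cite{Jiang}. Genus-zero formulas go back to \cite{Kawamata,PS}, and to \cite{CTX} in positive characteristic. The division of surfaces into exceptional ones and those where one lifts from curves is Shokurov's \cite{Sho}. Our model with irreducible fibres is patterned on \cite{LX}, and the lifting from a fibre is a special case of the method of \cite{HW,BK}. Frobenius base change is used to detect the moduli part in \cite{Benozzo}; here we combine it with connectedness.

\section{Preliminaries}\label{sec:prelim}

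The ground field $k$ is algebraically closed of characteristic $p>5$. Unless we say otherwise, varieties are normal, projective over $k$ and of dimension at most three, and divisors have rational coefficients. Our terminology is that of \cite{KM}, except that $a(E,X,B)$ denotes the log discrepancy. A \emph{divisorial valuation} is one of the form $w=c\ord_E$ with $c\in\Q_{>0}$, and we put $a(w,X,B)=c\,a(E,X,B)$. The notation $D\sim D'$ means that $D-D'$ is the divisor of a rational function, even if $D$ and $D'$ are not integral.

\subsection{Divisors and complements}
Throughout, $q$ is a positive even integer and
\[
 \Phi_q=\Bigl\{1-\frac a{ql}: a,l\in\Z,\ 0\leq a\leq q,\ l\geq1\Bigr\}.
\]
We have $\Phi(R)\subset\Phi_q$ if $qR\subset\Z$, and $\Phi_q\subset\Phi_Q$ if $q\mid Q$. The set $\Phi_q$ accumulates only at $1$, so it satisfies the descending chain condition (DCC). Its positive elements are at least $1/q$, and its elements outside $\frac1q\Z$ exceed $1/2$.

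\begin{lemma}\label{lem:arith}
Let $b\in\Phi_q$ and let $n$ be a multiple of $q$.
\begin{enumerate}
\item We have $\ceil{nb}\leq(n+1)b$.
\item Let $c\in\frac1q\Z_{\geq0}$ and $e\in\Z_{>0}$, and suppose that $b'=1-(1-b-c)/e$ is at most one. Then $b'\in\Phi_q$ and $n-(n-\ceil{nb}-nc)/e\leq\ceil{nb'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $b=1-a/(ql)$. Since $nb\in\frac1l\Z$, we get $\ceil{nb}-nb\leq1-1/l\leq b$. In (ii), $1-b'=(a-lqc)/(qle)$, and the numerator is an integer in $[0,q]$. The inequality is $\ceil x/e\leq\ceil{x/e}$ for $x=nb+nc-n$.
\end{proof}

We need only those generalized pairs whose nef part is a linear system. Let $\HH$ be a linear system on $X$ without fixed components, possibly $\HH=\{0\}$. Put $\MM=\frac1q\HH$, and let $M=\frac1qH$ for a general $H\in\HH$. If $K_X+B+M$ is $\Q$-Cartier, set
\[
 a(E,X,B+\MM)=\max_{H\in\HH}a(E,X,B+\tfrac1qH),\qquad N=-(K_X+B+M).
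\]
These numbers define lc and klt as usual. On another birational model $\HH$ is replaced by its strict transform. Where $\HH$ is free, it has no effect on discrepancies. On a surface, $M$ is nef.

A \emph{$q$-pair} is an lc pair $(X,B+\frac1q\HH)$ with $X$ of Fano type, $\coeff B\subset\Phi_q$ and $N$ nef. It is \emph{ordinary} if $\HH=\{0\}$. For $q\mid n$, an \emph{$n$-complement} is a divisor $B^+\geq B$ such that $(X,B^++\MM)$ is lc and $n(K_X+B^++M)\sim0$. Then $nB^+$ is integral. The inequality in \eqref{eq:complement} follows, because $\floor{(n+1)b}\leq\ceil{nb}$ for $0\leq b<1$. We may always replace $n$ by a multiple, and we take common multiples of finitely many indices without comment.

\begin{lemma}\label{lem:transfer}
Let $X$ and $X'$ be birational. Suppose that $a(E,X',B'+\MM)\leq a(E,X,B+\MM)$ for every prime divisor $E$ on $X$. If $(X',B'+\MM)$ has an $n$-complement, then so does $(X,B+\MM)$.
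\end{lemma}
\begin{proof}
Pull the complement back crepantly to a common resolution and push it down to a divisor $B^+$ on $X$. Then $n(K_X+B^++M)$ is the divisor of the same rational function as on $X'$, so the two complemented pairs have the same log discrepancies. The hypothesis gives $B^+\geq B$.
\end{proof}

\begin{lemma}\label{lem:curve}
Every $q$-pair on $\PP^1$ has an $n$-complement, where $n$ depends only on $q$.
\end{lemma}
\begin{proof}
It suffices to arrange $\deg\ceil{nB}+n\deg M\leq2n$, since we can then add general points of weight $1/n$ to $\ceil{nB}/n$. Suppose that for each $j\geq q$ some pair violates this with $n=j!$. Each boundary has at most $2q$ components. Along a subsequence, $\deg M$ is constant and the vectors of coefficients are nondecreasing. Their limit is a rational vector which dominates all of them and has sum at most $2-\deg M$. This is a contradiction once $j!$ clears its denominators.
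\end{proof}

\subsection{Adjunction, vanishing and boundedness}

\begin{theorem}[Adjunction]\label{thm:adjunction}
Let $(X,S)$ be a $\Q$-factorial plt pair with $S$ prime. Let $\Delta\geq0$ be a divisor and $D$ an integral divisor, neither containing $S$.
\begin{enumerate}
\item The variety $S$ is normal and $(S,\Diff_S(0))$ is klt. For each prime divisor $V$ on $S$ there is an integer $e\geq1$, independent of $D$, such that $V$ has coefficient $1-1/e$ in $\Diff_S(0)$ and coefficient in $\frac1e\Z$ in $D|_S$. Moreover $\Diff_S(\Delta)=\Diff_S(0)+\Delta|_S$.
\item If $(X,S+\Delta)$ is lc near $S$, then $(S,\Diff_S(\Delta))$ is lc. For a surface $X$ the converse holds.
\item Restriction of rational functions gives an exact sequence
\[
 0\to\OO_X(D-S)\to\OO_X(D)\to\OO_S(\floor{D|_S})\to0.
\]
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite[Sections~4 and~5]{BirkarP} and \cite[Theorem~5.1]{TanakaMMP}. Part (iii) is \cite[Section~3]{HW} together with \cite[Lemma~5, Theorems~3 and~19]{BK}. We recall why the divisorial quotient found there is $\OO_S(\floor{D|_S})$. It is clearly contained in that sheaf, and equality can be checked after localizing to $\dim X=2$. On a log resolution $\pi\colon W\to X$ write $K_W+S+\Gamma=\pi^*(K_X+S)$ and put $D'=\ceil{\pi^*D-\Gamma}$. Birational vanishing for surfaces \cite[Theorem~10.4]{Kollar} gives $R^1\pi_*\OO_W(D'-S)=0$. So the quotient contains $\OO_S(D'|_S)$, and $D'|_S=\ceil{D|_S-\Diff_S(0)}\geq\floor{D|_S}$.

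\begin{lemma}\label{lem:different}
In this setting let $\Delta=\sum b_iD_i$, where $b_i\in\Phi_q$ and the $D_i$ are effective integral divisors. If the coefficients of $\Diff_S(\Delta)$ are at most one, then they lie in $\Phi_q$, and for $q\mid n$ we have
\[
 n\Diff_S\Bigl(\frac1n\sum\ceil{nb_i}D_i\Bigr)\leq\ceil{n\Diff_S(\Delta)}.
\]
\end{lemma}
\begin{proof}
A coefficient has the form $1-(1-\sum l_ib_i)/e$ with $l_i\in\Z_{\geq0}$ and $\sum l_ib_i\leq1$. Counted with repetition, at most one term of the sum exceeds $1/2$, so at most one lies outside $\frac1q\Z$. Apply Lemma~\ref{lem:arith}(ii).
\end{proof}

\begin{theorem}[{Vanishing, \cite[Theorem~1.1]{ABL}}]\label{thm:vanishing}
Let $Y$ be a surface of Fano type, $(Y,\Delta)$ a klt pair and $D$ an integral divisor. If $D-(K_Y+\Delta)$ is nef and big, then $H^i(Y,\OO_Y(D))=0$ for $i>0$. In particular $H^i(Y,\OO_Y)=0$ for $i>0$.
\end{theorem}

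\begin{theorem}[{Connectedness, \cite[Theorem~5.2]{TanakaMMP}, \cite[Theorem~4.12]{NT}}]\label{thm:connected}
Let $X$ have dimension two or three and let $\Delta\geq0$. If $-(K_X+\Delta)$ is nef and big, then the non-klt locus of $(X,\Delta)$ is empty or connected.
\end{theorem}

\begin{theorem}[Boundedness for surfaces]\label{thm:bounded}
Fix a DCC set $\Lambda\subset[0,1]$ and $\epsilon>0$. The following hold uniformly in all characteristics $p>5$.
\begin{enumerate}
\item \cite[Theorem~1.4]{Waldron} There is a finite set containing the coefficients of every projective dlt surface pair $(F,\Omega)$, over any field, with $\coeff\Omega\subset\Lambda$ and $K_F+\Omega\equiv0$.
\item \cite[Proposition~6.1(d)]{Witaszek} There is an integer $r>0$ such that, if $(Y,\Delta)$ is an $\epsilon$-lc surface pair over $k$ with $-(K_Y+\Delta)$ ample, then $rD$ is Cartier for every integral divisor $D$ on $Y$.
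\item \cite[Theorems~1.2 and~5.12]{BM} The $\epsilon$-lc del Pezzo surfaces $F$ over arbitrary fields $K=H^0(F,\OO_F)$ are geometrically integral. They occur as fibres, over field-valued points, of one projective family of finite type over $\Z$.
\end{enumerate}
\end{theorem}

\subsection{Birational operations}
We use the minimal model program (MMP) in the following standard form; see \cite{TanakaMMP}, \cite[Theorem~1.6 and Section~7]{BirkarP} and \cite[Theorems~1.2--1.7]{BW}. If $X$ is $\Q$-factorial and of Fano type over $Z$, every divisor has a terminating MMP over $Z$, and its steps preserve Fano type. Every lc pair has a $\Q$-factorial dlt modification. Given a klt pair and a finite set of exceptional divisors of log discrepancy at most one, some $\Q$-factorial model extracts exactly this set. Nef divisors on a variety of Fano type are semiample, and its cone of curves is spanned by finitely many curves. Such a variety is rationally chain connected \cite[Theorem~1.5]{GNT}, so any smooth curve that it dominates is $\PP^1$.

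By \emph{perturbation} we mean \cite[Theorem~1]{TanakaPerturb}: if $(X,B)$ is lc or klt and $D$ is semiample, then $(X,B+D')$ has the same property for some effective $D'\sim_\Q D$. Applying this on a log resolution where $\HH$ is free gives the same statement for $(X,B+\MM)$. It also lets us replace $\MM$ by an effective divisor $M'\sim_\Q M$, keeping the pair lc or klt and increasing no log discrepancy.

\begin{lemma}\label{lem:extract}
Let $X$ be of Fano type over $Z$, and let $(X,B+\MM)$ be lc with $B\geq0$ and $N$ nef over $Z$. Let $\mathcal E$ be a finite set of exceptional divisors with $a(E,X,B+\MM)<1$. Then some $\Q$-factorial model $X'\to X$ extracts exactly $\mathcal E$, and every such model is of Fano type over $Z$.
\end{lemma}
\begin{proof}
By perturbation we may assume $\MM=0$. Choose a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$. For small $\eta>0$, the boundary $(1-\eta)B+\eta\Delta$ has the same two properties, and its log discrepancies on $\mathcal E$ are less than one. So $X'$ exists. The crepant boundary $\Delta'$ on $X'$ is effective and klt, and $-(K_{X'}+\Delta')$ is nef and big over $Z$. Conclude by Kodaira's lemma.
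\end{proof}

\begin{lemma}\label{lem:gap}
There is $\epsilon_q\in(0,1)$ with the following property. Let $(F,\Omega)$ be a projective lc pair of dimension one or two over any field of characteristic $p>5$, with $K_F+\Omega\equiv0$. If one component of $\Omega$ has coefficient $b<1$ and the others have coefficients in $\Phi_q$, then $b\leq1-\epsilon_q$.
\end{lemma}
\begin{proof}
Otherwise there are examples with $b_j$ strictly increasing to one, and $\Phi_q\cup\{b_j\}_j$ is DCC. In dimension two this contradicts Theorem~\ref{thm:bounded}(i), applied to dlt modifications. In dimension one $\Omega$ has degree two over $H^0(F,\OO_F)$, and there are only finitely many ways to write $2$ as a sum of positive elements of a DCC set.
\end{proof}

Fix a multiple $m_q$ of $q$ that clears the denominators of the finite set $\Phi_q\cap[0,1-\epsilon_q]$. A \emph{$q$-fibration} $f\colon(X,B)\to Z$ consists of an ordinary $q$-pair and a contraction with $K_X+B\sim_{\Q,Z}0$. We allow $Z$ to be a point. Let $B^h$ be the part of $B$ dominating $Z$. If the relative dimension is one or two, Lemma~\ref{lem:gap} on the generic fibre shows that $m_qB^h$ is integral.

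\begin{lemma}\label{lem:mori}
A $q$-fibration $(X,B)\to Z$ of relative dimension two is crepant birational over $Z$ to a $q$-fibration $(X',B')\to Z$, with $X'$ $\Q$-factorial, of one of two kinds:
\begin{enumerate}
\item it factors through a $q$-fibration $(X',B')\to Z'$ of relative dimension one;
\item $\rho(X'/Z)=1$ and the generic fibre is an $\epsilon_q$-lc del Pezzo surface.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extract} we may assume that $X$ is $\Q$-factorial, hence klt. No divisor $E$ dominating $Z$ has $0<a(E,X,B)<\epsilon_q$. Indeed, we could extract it and contradict Lemma~\ref{lem:gap} on the generic fibre.

Only finitely many exceptional divisors have $a(E,X,0)\leq1$ \cite[Proposition~2.36]{KM}. Let $\pi\colon X_1\to X$ extract those among them that are lc places of $(X,B)$. Then $K_{X_1}\leq\pi^*K_X$, and the crepant boundary on $X_1$ has coefficients in $\Phi_q$. If $E$ is exceptional over $X_1$ and dominates $Z$, it follows that
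\[
 a(E,X_1,0)\geq\max\{a(E,X,0),\,a(E,X,B)\}\geq\epsilon_q.
\]
Now run a $K_{X_1}$-MMP over $Z$. It is crepant for the pair, keeps the generic fibre $\epsilon_q$-lc, and ends with a Mori fibre space.
\end{proof}

\subsection{The discriminant and the moduli part}
Let $f\colon(X,B)\to Z$ be a $q$-fibration. The restriction to $k(Z)$ of a divisorial valuation $w$ of $k(X)$ is trivial or divisorial, by Abhyankar's inequality and \cite[Lemma~2.45]{KM}. For a divisorial valuation $v$ of $k(Z)$ put
\[
 t(v)=\inf\{a(w,X,B): w|_{k(Z)}=v\}.
\]
For a prime divisor $P$ on $Z$, the number $t_P=t(\ord_P)$ is the lc threshold of $f^*P$ over the generic point of $P$. Let $Q$ be a multiple of $q$. A \emph{formula of index $Q$} for $f$ is a choice of $B_Z$ and $\MM=\frac1Q\HH$ on $Z$ such that
\begin{equation}\label{eq:formula}
 Q(K_X+B)\sim Qf^*(K_Z+B_Z+M),\qquad a(v,Z,B_Z+\MM)=t(v)\ \text{ for all }v.
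\end{equation}

\begin{lemma}\label{lem:descent}
Suppose that $f$ has a formula of index $Q$ and that $Z$ is of Fano type. Then $(Z,B_Z+\MM)$ is a $Q$-pair. If it has an $n$-complement, then so does $(X,B)$.
\end{lemma}
\begin{proof}
Log canonicity and nefness are immediate from \eqref{eq:formula}. Let $E$ be a prime divisor on $X$ dominating a prime divisor $P$ on $Z$, with multiplicity $e$ in $f^*P$ and coefficient $b$ in $B$. Then $0\leq et_P\leq1-b$. Comparing the coefficients of $E$ in \eqref{eq:formula} gives $c=1-b-et_P\in\frac1Q\Z$. Hence $1-t_P\in\Phi_Q$ by Lemma~\ref{lem:arith}(ii).

If $B_Z+G$ is an $n$-complement, put $B^+=B+f^*G$. Since $Q\mid n$, we have $n(K_X+B^+)\sim0$. Valuations trivial on $k(Z)$ keep their log discrepancies. If $w$ restricts to a divisorial $v$, then $a(w,X,B^+)\geq t(v)-v(G)\geq0$.
\end{proof}

\section{The genus-zero formula}\label{sec:conic}

In this section the fibres are conics. We first compute with weighted points on a line over a valued field. We then apply the result twice: to $B$, which gives the formula, and to a klt boundary, which shows that the base is of Fano type.

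\subsection{Weighted points on a line}
For a nonzero rational $m$-canonical form $\omega$ of a function field over $k$, and for $w=c\ord_E$, put
\[
 A_\omega(w)=c\bigl(1+\tfrac1m\ord_E\omega\bigr).
\]
Thus $a(w,X,\Gamma)=A_\omega(w)-w(\frac1m\Div\omega+\Gamma)$ for any pair $(X,\Gamma)$. By the tame ramification formula, $A_\omega(w)$ does not change when $w$ is extended to a Galois extension of degree prime to $p$.

Let $K$ be a function field over $k$, with a nonzero top form $\theta$ and a divisorial valuation $v$. Extend $v$ to $\overline K$. For $a\in K$ and $r\in\Q$, the \emph{Gauss valuation} of $K(x)$ with centre $a$ and radius $r$ is the divisorial valuation
\[
 w\Bigl(\sum c_j(x-a)^j\Bigr)=\min_j\bigl(v(c_j)+jr\bigr).
\]
Let $h=h_0\prod_{i=1}^{2m}(x-x_i)\in K[x]$ have no root of multiplicity greater than $m$. For permutations $\pi\in\mathfrak S_{2m}$ put
\[
 \omega=\frac{(\theta\wedge dx)^m}{h},\qquad
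 \beta_\pi=h_0\prod_{j=1}^m\bigl(x_{\pi(j)}-x_{\pi(j+m)}\bigr),\qquad
 \mu(v)=\frac1m\min_\pi v(\beta_\pi).
\]
Differentiation gives
\begin{equation}\label{eq:dlog}
 \beta_\pi\frac{(dx)^m}{h}=\prod_{j=1}^m\frac{dy_j}{y_j},\qquad
 y_j=\frac{x-x_{\pi(j)}}{x-x_{\pi(j+m)}},
\end{equation}
as forms on the line over $\overline K$.

\begin{lemma}\label{lem:line}
For divisorial valuations $w$ of $K(x)$ extending $v$, consider the inequality
\begin{equation}\label{eq:key}
 A_\omega(w)\geq A_\theta(v)-\mu(v).
\end{equation}
\begin{enumerate}
\item It holds for every Gauss valuation.
\item If $x_i\in K$ for at least $m$ indices $i$, it is an equality for some Gauss valuation.
\item If $x_i\in K$ for all $i$, it holds for every $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose local coordinates $u,z_2,\dots$ in which the divisor of $v$ is $u=0$. Then $\theta=g\,\frac{du}u\wedge dz_2\wedge\cdots$ with $v(g)=A_\theta(v)$. Let $y$ be any generator of $K(x)$ over $K$. The forms $du/u$, $dz_i$ and $dy/y$ are logarithmic along the divisor of $w$, so their wedge product has at most a simple pole there. Hence
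\begin{equation}\label{eq:log}
 A_{\theta\wedge dy/y}(w)\geq A_\theta(v).
\end{equation}
In case (iii), choose $\pi$ computing $\mu(v)$. By \eqref{eq:dlog} we have $\beta_\pi\omega=\prod_j(\theta\wedge dy_j/y_j)$, and \eqref{eq:key} is the average of the inequalities \eqref{eq:log} for the $y_j$.

Now let $w$ be the Gauss valuation with centre $a$ and radius $r$. It is monomial in $u$ and $y=x-a$, so \eqref{eq:log} is an equality for this $y$. With $\rho_i=\min\{r,v(x_i-a)\}$ we obtain
\[
 A_\omega(w)=A_\theta(v)-\frac1m\Bigl(v(h_0)+\sum_i\rho_i-mr\Bigr).
\]
For all $i,j$,
\begin{equation}\label{eq:pair}
 v(x_i-x_j)\geq\min\{\rho_i,\rho_j\}\geq\rho_i+\rho_j-r.
\end{equation}
Summing over the $m$ pairs in $\beta_\pi$ proves (i).

For (ii), take a disc $\{x\in\overline K:v(x-a)\geq r\}$ containing more than $m$ of the $2m$ roots, with $r$ as large as possible. The condition on multiplicities makes $r$ finite and rational. The disc contains a root lying in $K$, which we take as its centre $a$. Divide the roots into classes. Those outside the disc form one class, and two roots inside are equivalent if $v(x_i-x_j)>r$. By the choice of the disc, each class has at most $m$ members. If we list the roots class by class, positions $j$ and $j+m$ therefore belong to different classes. For such a pair \eqref{eq:pair} is an equality, and hence so is \eqref{eq:key}.
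\end{proof}

\subsection{The formula and Fano type of the base}

\begin{proposition}\label{prop:conic}
Let $f\colon X\to Z$ be a contraction whose generic fibre $F$ is a smooth conic over $K=k(Z)$, and let $\Gamma\geq0$ satisfy $K_X+\Gamma\sim_{\Q,Z}0$. Suppose that $m\Gamma$ is integral on $F$, and write it as $x_1+\dots+x_{2m}$ on $F_{\overline K}$. Assume that no point occurs more than $m$ times. Assume also that at least $m$ terms are rational over a Galois extension $K'/K$ of degree prime to $p$. Put $s=(2m)!$ and $Q=m\cdot s!$. Then there are $\Gamma_Z\geq0$ and $\MM=\frac1Q\HH$ on $Z$ with
\[
 Q(K_X+\Gamma)\sim Qf^*(K_Z+\Gamma_Z+M),
\]
such that each divisorial $v$ has an extension $w$ with $a(w,X,\Gamma)=a(v,Z,\Gamma_Z+\MM)$. If all the $x_i$ are rational over $K'$, no extension of $v$ has smaller log discrepancy.
\end{proposition}
\begin{proof}
\emph{Step 1. The linear system.} The integral divisor $m(K_F+\Gamma_F)$ has degree zero, so it is principal. Hence there is an $m$-canonical form $\omega$ on $X$ with $\frac1m\Div\omega+\Gamma$ vertical. A rational function with vertical divisor lies in $K$, so
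\[
 \tfrac1m\Div\omega+\Gamma=f^*D
\]
for a $\Q$-Cartier divisor $D$. Fix a top form $\theta$ on $Z$ and take $K_Z=\Div\theta$. Over any extension of $K$ that splits $F$, choose a coordinate $x$ that is finite at the $x_i$. The relative form $\omega/\theta^m$ then equals $(dx)^m/h$, with $h$ as above.

The function $y_j$ in \eqref{eq:dlog} is determined up to a constant by its divisor. Therefore $\beta_\pi$ does not depend on the coordinate. Write
\[
 \prod_{\pi\in\mathfrak S_{2m}}(T-\beta_\pi)=T^s+c_1T^{s-1}+\dots+c_s.
\]
The $c_i$ are symmetric in the roots of $h$, so they lie in $K'$. They are Galois invariant, because a conjugate of a coordinate is again a coordinate. Thus $g_i=c_i^{s!/i}\in K$. The Newton polygon gives
\[
 \mu(v)=\frac1m\min_i\frac{v(c_i)}i=\frac1Q\min_iv(g_i).
\]
This is finite by Lemma~\ref{lem:line}(ii) over $K'$. Let $\Xi$ be the coefficientwise minimum of the divisors of the nonzero $g_i$, and set
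\[
 \HH=\Bigl\{\Div g-\Xi:0\neq g\in\sum kg_i\Bigr\},\qquad \Gamma_Z=D-K_Z+\tfrac1Q\Xi.
\]
For the member $H$ given by $g$ we have $K_Z+\Gamma_Z+\frac1QH=D+\frac1Q\Div g$. This proves the linear equivalence.

\emph{Step 2. Discrepancies.} For $w$ extending $v$ we now have
\[
 a(v,Z,\Gamma_Z+\MM)=A_\theta(v)-\mu(v)-v(D),\qquad a(w,X,\Gamma)=A_\omega(w)-v(D).
\]
No term changes under a Galois extension of $K$ of degree prime to $p$. The two assertions on discrepancies are therefore parts (ii) and (iii) of Lemma~\ref{lem:line} over $K'$.

\emph{Step 3. Effectivity.} Let $v=\ord_P$ for a prime divisor $P$ on $Z$. In a diagonal equation of $F$, two of the three coefficients have orders of the same parity. So $F$ acquires a point after adjoining the square root of a unit. Let $O$ be a resulting discrete valuation ring, \'etale over $\OO_{Z,P}$. Take the minimal resolution of $X_O$ and contract $(-1)$-curves to reach a relatively minimal model. Its closed fibre is irreducible and it has a section, so it is $\PP^1_O$. The crepant transform of $\Gamma$ is effective on the minimal resolution, and hence on $\PP^1_O$. The closed fibre thus defines a Gauss valuation extending $v$ with log discrepancy at most one. Lemma~\ref{lem:line}(i) gives $a(v,Z,\Gamma_Z+\MM)\leq1$, so $\Gamma_Z\geq0$.
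\end{proof}

\begin{theorem}\label{thm:conic}
If $p>2q$, a $q$-fibration $f\colon(X,B)\to Z$ of relative dimension one has a formula of index $Q=Q(q)$, and $Z$ is of Fano type.
\end{theorem}
\begin{proof}
The generic fibre $F$ is a regular curve with $\deg K_F<0$. It is thus a regular conic, which is smooth because $p\neq2$. Since $\deg B_F=2$, the support of $B_F$ has degree at most $2q<p$. Its points are therefore separable. They become rational over a Galois extension $K'$ whose group embeds in $\mathfrak S_{2q}$, and so has order prime to $p$. Proposition~\ref{prop:conic} with $\Gamma=B$ and $m=m_q$ gives the formula.

Take a klt pair $(X,\Delta_0)$ with $-(K_X+\Delta_0)$ ample, and an ample $L$ on $Z$ so small that $-(K_X+\Delta_0)-f^*L$ is still ample. Perturbation gives a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q-f^*L$. Put $\Gamma=\frac12(B+\Delta)$. Then $(X,\Gamma)$ is klt, and $-(K_X+\Gamma)$ is $\Q$-linearly equivalent to the pullback of an ample divisor.

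By separability, each point of $\Supp B_F$ has weight less than one in $\Gamma$ over $\overline K$. The remaining points have total weight at most $\frac12\deg\Delta_F=1$. So Proposition~\ref{prop:conic} applies to $\Gamma$ and $K'$, for some $m$ that we need not bound. It gives a klt pair $(Z,\Gamma_Z+\MM)$ with $\Gamma_Z\geq0$ and $-(K_Z+\Gamma_Z+M)$ ample. By perturbation, $Z$ is of Fano type.
\end{proof}

\section{Surface complements}\label{sec:surfaces}

We now treat $q$-pairs $(Y,B+\MM)$ of dimension two. Recall that a surface of Fano type is $\Q$-factorial. Throughout this section $p>2q$, and a complement is called \emph{bounded} if its index depends only on $q$.

\subsection{Non-big and exceptional pairs}

\begin{lemma}\label{lem:RR}
There is $r=r(q)$ with the following property. Let $Y$ be a surface of Fano type carrying an $\epsilon_q$-lc pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ nef. Then $|rD|\neq\varnothing$ for every nef integral divisor $D$.
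\end{lemma}
\begin{proof}
The average of $\Delta$ and a klt log Fano boundary is $\epsilon_q/2$-lc and log Fano. So $rD$ is Cartier for the integer $r$ of Theorem~\ref{thm:bounded}(ii). Since $-K_Y$ is big, $H^2(Y,\OO_Y(rD))=0$ by duality. Riemann--Roch gives $h^0(Y,\OO_Y(rD))\geq1+\frac12rD\cdot(rD-K_Y)\geq1$.
\end{proof}

\begin{proposition}\label{prop:nonbig}
An ordinary $q$-pair $(Y,B)$ with $N$ not big has a bounded complement. In particular, if $N\equiv0$, then $n(K_Y+B)\sim0$ for some $n=n(q)$.
\end{proposition}
\begin{proof}
The semiample divisor $N$ defines a $q$-fibration over a curve or a point. Over a curve, apply Theorem~\ref{thm:conic} and Lemmas~\ref{lem:curve} and~\ref{lem:descent}. Over a point, Lemmas~\ref{lem:mori} and~\ref{lem:transfer} reduce us either to the previous case or to an $\epsilon_q$-lc del Pezzo surface. There $|rm_qN|\neq\varnothing$ by Lemma~\ref{lem:RR}, so $rm_qN\sim0$.
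\end{proof}

A $q$-pair is \emph{exceptional} if $(Y,B+G+\MM)$ is klt for every effective $G\sim_\Q N$.

\begin{proposition}\label{prop:exceptional}
An exceptional $q$-pair has a bounded complement.
\end{proposition}
\begin{proof}
We claim that $(Y,B+\MM)$ is $\epsilon_q$-lc. Granting this, $(Y,B)$ is $\epsilon_q$-lc, $-(K_Y+B)=N+M$ is nef and $m_qN$ is integral. Lemma~\ref{lem:RR} gives $G\in|nN|$ with $n=rm_q$, and $B+G/n$ is a complement by exceptionality.

Suppose that some divisor $E$ has log discrepancy less than $\epsilon_q$. Extract it crepantly if necessary, by Lemma~\ref{lem:extract}; the condition defining exceptionality persists. Let $\tau\geq0$ be maximal such that $N-\tau E$ is pseudo-effective. Then $\tau$ is rational, and $N-\tau E\sim_\Q G\geq0$ with $E\not\subset\Supp G$. Put $B'=B+\tau E$. The pair $(Y,B'+G+\MM)$ is klt, so the coefficient of $E$ in $B'$ lies in $(1-\epsilon_q,1)$.

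Run a $G$-MMP $Y\to Y'$. It is crepant for this pair and does not contract $E$. On $Y'$, the semiample divisor $G\sim_\Q-(K_{Y'}+B'+M)$ defines a contraction $Y'\to T$. The curve $E$ dominates $T$. Otherwise a divisor on $T$ through its image would give an effective representative of $N-\tau E$ containing $E$, against the choice of $\tau$. In particular $\dim T\leq1$.

Extend the ground field to the function field of the parameter space of $\HH$, and let $H$ be the generic member. Consider a log resolution on which $\HH$ is free. Over each stratum the universal member is a projective bundle, so $H$ is regular there and has simple normal crossings with the boundary. Hence $(Y',B'+\frac1qH)$ is lc. Its restriction to the generic fibre over $T$ contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Lifting from the reduced boundary}

\begin{proposition}\label{prop:lifting}
Let $(Y,B+\MM)$ be a $q$-pair such that $(Y,B)$ is dlt, $S=\floor B$ is nonzero and $N+M$ is big. Then it has a bounded complement.
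\end{proposition}
\begin{proof}
\emph{Step 1. Complements on the components of $S$.} The divisor $-(K_Y+S)$ is big, so $H^2(Y,\OO_Y(-S))=0$ by duality. As $H^1(Y,\OO_Y)=0$, we get $H^1(S,\OO_S)=0$. Thus the components of the nodal curve $S$ are smooth rational curves, and its dual graph has no cycles.

For a component $C$ put $B_C=\Diff_C(B-C+M)\geq0$. Nefness of $N$ gives $\deg B_C\leq2$. Take a log resolution $W$ of $(Y,B)$ on which $\HH$ is free, and write $B_W+\frac1qH_W$ for the crepant transform of $B+M$. Then
\[
 B_C=(B_W-C)|_C+\tfrac1qH_W|_C.
\]
The first term has coefficients at most one. Since $H$ is general, the two terms have disjoint supports, and so $\deg H_W|_C\leq2q<p$. The map defined by $\HH$ on $C$ is therefore constant or separable, and $H_W|_C$ is reduced. Thus the coefficients of $B_C$ are at most one.

By Lemmas~\ref{lem:different} and~\ref{lem:curve}, each $(C,B_C)$ has an $n$-complement $B_C^+$, where $n=n(q)$. Put $B_n=\ceil{nB}/n$. Lemma~\ref{lem:different} also gives
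\[
 G_C:=n\bigl(B_C^+-\Diff_C(B_n-C+M)\bigr)\geq0.
\]
At a node of $S$ the coefficient of $B_C$ is already one, so $G_C$ avoids the nodes.

\emph{Step 2. Gluing and lifting.} Choose $K_Y$ with coefficient $-1$ along the components of $S$, and consider the integral divisor $L=-n(K_Y+B_n+M)$. Then $G_C-L|_C=n(K_C+B_C^+)$ is principal, say $G_C=L|_C+\Div s_C$. The surface $Y$ is smooth at the nodes of $S$. So Theorem~\ref{thm:adjunction}(iii) shows that $\mathcal L=\OO_Y(L)/\OO_Y(L-S)$ is a line bundle on $S$, with $\mathcal L|_C=\OO_C(\floor{L|_C})$. The sections $s_C$ do not vanish at the nodes. Since there are no cycles, we can rescale them so that they glue to a section of $\mathcal L$.

By Lemma~\ref{lem:arith}(i), the divisor $\Delta=(n+1)B-\ceil{nB}-S$ satisfies $0\leq\Delta\leq B-S$. So $(Y,\Delta)$ is klt, and
\[
 L-S-(K_Y+\Delta)=(n+1)N+M
\]
is nef and big. By Theorem~\ref{thm:vanishing}, our section lifts to $s\in H^0(Y,\OO_Y(L))$. Put $B^+=B_n+\frac1n(L+\Div s)$. Then
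\[
 B^+\geq B,\qquad n(K_Y+B^++M)\sim0,\qquad \Diff_C(B^+-C+M)=B_C^+.
\]

\emph{Step 3. Log canonicity.} By Theorem~\ref{thm:adjunction}(ii), $(Y,B^++M)$ is lc near $S$. For $0<\eta<1$ let $\Theta=\eta B+(1-\eta)(B^++M)$. Near $S$, the pair $(Y,\Theta)$ is lc with non-klt locus $S$. The divisor $-(K_Y+\Theta)\sim_\Q\eta(N+M)$ is nef and big, so by Theorem~\ref{thm:connected} the whole non-klt locus is $S$. Hence $(Y,\Theta)$ is lc. Letting $\eta\to0$ shows that $(Y,B^++M)$ is lc, and therefore so is $(Y,B^++\MM)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:surface}
If $p>2q$, every $q$-pair of dimension two has a bounded complement.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:exceptional} we may assume that $(Y,B+G+\MM)$ is not klt for some effective $G\sim_\Q N$. Let $t\in[0,1]$ be minimal such that $(Y,B+tG+\MM)$ is not klt. This pair is lc and has an lc place $C$. Perturbation by $(1-t)N$ gives $\Omega\geq B+tG$ with $(Y,\Omega+\MM)$ lc and $K_Y+\Omega+M\sim_\Q0$.

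We make three replacements, each justified by Lemma~\ref{lem:transfer}; Fano type persists by Lemma~\ref{lem:extract}. First extract $C$ if it is exceptional. Replace $\Omega$ by its crepant pullback, and $B$ by its strict transform with the coefficient of $C$ set to one. Now $N\sim_\Q\Omega-B$, an effective divisor not containing $C$. Next run an $N$-MMP. It keeps $C$ and is crepant for $(Y,\Omega+\MM)$, so it ends with a $q$-pair. Finally pass to a dlt modification of $(Y,B)$, whose exceptional curves are also lc places of $(Y,B+\MM)$. We now have $(Y,B)$ dlt and $\floor B\neq0$.

If $N+M$ is big, apply Proposition~\ref{prop:lifting}. Otherwise $N^2=N\cdot M=M^2=0$. If $M=0$, apply Proposition~\ref{prop:nonbig}. If not, two general members of $\HH$ are disjoint. So $\HH$ is free and defines a contraction $Y\to\PP^1$, and $H\sim F_1+\dots+F_d$ for general fibres $F_i$. These fibres are smooth conics with $B\cdot F_i=2$. They are transverse to $\Supp B$, whose degree over $\PP^1$ is at most $2q<p$. With $M'=\frac1q\sum F_i$, the pair $(Y,B+M')$ is thus an ordinary $q$-pair to which Proposition~\ref{prop:nonbig} applies. Subtract $M'$ from its complement.
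\end{proof}

\section{Global complements for fibered threefolds}\label{sec:global}

It remains to find a formula when the fibres are del Pezzo surfaces. In the first two subsections, $f\colon(X,B)\to Z=\PP^1$ is a $q$-fibration of the kind in Lemma~\ref{lem:mori}(ii), with generic fibre $F$ over $K=k(Z)$.

\subsection{The generic fibre in large characteristic}

\begin{lemma}\label{lem:fibre}
There is $p_1(q)\geq2q$ such that the following hold for $p>p_1(q)$. After any extension of $K$, the surface $F$ remains normal and klt, and $(F,B_F)$ remains lc. Moreover $t_P=1$ for all but finitely many $P\in Z$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bounded}(iii), $F$ has a projective embedding with one of finitely many Hilbert polynomials. This bounds the degree of $-K_F\equiv B_F$, and hence that of $\Supp B_F$. Projecting $F$ finitely to a plane, we see that $\Supp B_F$ lies in a hypersurface section $D\subsetneq F$ of bounded degree. Thus all the couples $(F,D)$ belong to one family of finite type over $\Z$, which we may take to have geometrically integral fibres.

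Over an integral base dominating $\Spec\Z$, the generic member has a log resolution by Hironaka's theorem. This resolution spreads out over an open subset, smoothly and with relative simple normal crossings. By noetherian induction, finitely many such families cover all but finitely many characteristics. So for large $p$ there are a projective birational morphism $\rho\colon W\to F$ and a simple normal crossings divisor $E$ on $W$, such that $W$ and all strata of $E$ are smooth over $K$, and $\rho$ embeds $W\setminus E$ into $F\setminus D$.

The equality $\rho_*\OO_W=\OO_F$ survives field extension, so $F$ stays normal. The crepant transforms of $0$ and $B_F$ are supported on $E$, and their coefficients do not change under field extension. This proves the first assertion. For the second, spread $(W,E)$ out over an open subset of $Z$. The union of $E$ with a general fibre then has simple normal crossings.
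\end{proof}

\subsection{The formula over a curve}

\begin{theorem}\label{thm:delpezzo}
If $p>p_1(q)$, then $f$ has a formula of index $Q=Q(q)$.
\end{theorem}
\begin{proof}
Let $\Sigma\subset Z$ be a nonempty finite set containing all $P$ with $t_P<1$. We also regard it as a reduced divisor. Fibres outside $\Sigma$ are reduced and contain no component of $B$. Put $\Theta=B+\sum_{P\in\Sigma}t_Pf^*P$. The pair $(X,\Theta)$ is lc and has an lc place $E_P$ over each $P\in\Sigma$. Since $K_X+\Theta\sim_{\Q,Z}0$, every MMP over $Z$ is crepant for it.

\emph{Step 1. A model with irreducible plt fibres.} Extract those $E_P$ that are exceptional, using Lemma~\ref{lem:extract} over $Z$, and run a $(-\sum E_P)$-MMP over $Z$. Modulo fibres, $-\sum E_P$ is an effective divisor containing no $E_P$. So no $E_P$ is contracted, and at the end $-\sum E_P$ is nef over $Z$. As fibres are connected, each $E_P$ is then the whole reduced fibre.

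Next take a dlt modification for the boundary $\sum E_P$. The ambient variety is klt, so this extracts only divisors over $\Sigma$. They are lc places of $(X,\Theta)$, so the model is of Fano type over $Z$. Its dlt boundary $T$ is the reduced preimage of $\Sigma$. Run a $(K+T)$-MMP over $Z$, which ends with a Mori fibre space on a model $g\colon Y\to Z$.

Because $X$ is $\Q$-factorial with $\rho(X/Z)=1$, none of these operations changes anything over $Z\setminus\Sigma$, and the Mori contraction is $g$ itself. So $\rho(Y/Z)=1$, and the fibres are irreducible, say $g^*P=e_PS_P$. For $P\in\Sigma$ the pair $(Y,S_P)$ is plt. The crepant transform of $\Theta$ is
\[
 \Theta_Y=B^h+\sum_{P\in\Sigma}S_P,
\]
and $B^h\equiv_Z-K_Y$ is $g$-ample.

\emph{Step 2. The index.} Fix $P\in\Sigma$ and write $S=S_P$. The pair $(S,\Diff_S(0))$ is klt log Fano. By Lemma~\ref{lem:different}, $(S,\Diff_S(B^h))$ is an ordinary $q$-pair with $N\equiv0$. Proposition~\ref{prop:nonbig} gives a multiple $Q=Q(q)$ of $m_q$ such that the integral divisor $L=Q(K_Y+\Theta_Y)$ satisfies $L|_S\sim0$.

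For $j\geq0$ choose $D\sim L-jS$ not containing $S$. By Theorem~\ref{thm:adjunction},
\[
 \OO_Y(L-jS)/\OO_Y(L-(j+1)S)\simeq\OO_S(\floor{D|_S}),
\]
and $\Delta=\Diff_S(0)-\{D|_S\}$ is effective, so $(S,\Delta)$ is klt. Since $D|_S\equiv0$, the divisor $\floor{D|_S}-(K_S+\Delta)\equiv-(K_S+\Diff_S(0))$ is ample. By Theorem~\ref{thm:vanishing}, none of these quotients has first cohomology. Taking $j=1,\dots,e_P$ shows that
\[
 R^1g_*\OO_Y(L-S)\otimes\OO_Z(-P)\longrightarrow R^1g_*\OO_Y(L-S)
\]
is surjective. By Nakayama's lemma the target vanishes at $P$.

The quotient for $j=0$ is $\OO_S$, so its section $1$ lifts to a section of $L$ over a neighbourhood of $P$. The divisor of the lift is effective and numerically trivial over $Z$, hence vertical, and it does not contain $S$. Thus $L\sim0$ over a neighbourhood of each point of $\Sigma$. The other fibres are reduced and irreducible. It follows that $L$ is linearly equivalent to the pullback of an integral divisor, which we write as
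\begin{equation}\label{eq:index}
 Q(K_Y+\Theta_Y)\sim g^*\bigl(Q(K_Z+\Sigma)+H\bigr).
\end{equation}

By crepancy, the same relation holds for $(X,\Theta)$. If $\deg H\geq0$, then $|H|$ is free, and $B_Z=\sum(1-t_P)P$ and $\MM=\frac1Q|H|$ satisfy \eqref{eq:formula}.

\emph{Step 3. The sign of $\deg H$.} Put $\delta=\deg H/Q$ and $\kappa=\sum_{P\in\Sigma}(1-1/e_P)$. By \eqref{eq:index}, $K_{Y/Z}+B^h$ is numerically $\delta+\kappa$ times a fibre. Let $\ell$ be a power of $p$, and let $Z'=\PP^1\to Z$ raise the coordinate to the $\ell$th power. By Lemma~\ref{lem:fibre} and flatness, $Y\times_ZZ'$ is integral with normal generic fibre. Let $Y'$ be its normalization and $\pi\colon Y'\to Y$ the induced homeomorphism. Duality gives
\[
 K_{Y'/Z'}+\mathcal C\sim\pi^*K_{Y/Z},
\]
where the conductor $\mathcal C\geq0$ is vertical. Since the fibres are irreducible, $\mathcal C$ is a rational combination of fibres.

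We claim that $\mathcal C$ contains the fibre over $P$ with coefficient at least $(\ell-1)(1-1/e)$, where $e=e_P$. Let $O$ be the local ring of $Y$ at the generic point of $S_P$, with uniformizer $y$. Its base change is the Gorenstein ring $O_1=O[s]/(s^\ell-uy^e)$, where $u$ is a unit and $s$ is a local parameter on $Z'$. The normalization $O'$ of $O_1$ is a discrete valuation ring. It contains $s^j/y^{\floor{je/\ell}}$, since the $\ell$th power of this element lies in $O$. For the conductor ideal $\mathfrak c$, taking lengths over $O$, we get
\[
 \len(O'/\mathfrak c)=2\len(O'/O_1)\geq2\sum_{j=1}^{\ell-1}\floor{je/\ell}\geq(\ell-1)(e-1).
\]
The equality is Gorenstein duality, and the last inequality comes from pairing $j$ with $\ell-j$. As $\len(O'/sO')=e$, the claim follows.

Therefore $K_{Y'}+\pi^*B^h$ is numerically $\lambda$ times a fibre of $Y'\to Z'$, where
\[
 \lambda\leq-2+\ell(\delta+\kappa)-(\ell-1)\kappa=-2+\ell\delta+\kappa.
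\]
Suppose $\delta<0$, and take $\ell$ so large that $\lambda<-2$. Choose distinct fibres $F_1,F_2$ and put
\[
 \Delta'=(1-\eta)\pi^*B^h+F_1+F_2.
\]
For small $\eta>0$ the divisor $-(K_{Y'}+\Delta')\equiv\eta\pi^*B^h+(-\lambda-2)F_1$ is ample. By Lemma~\ref{lem:fibre}, $(Y',\Delta')$ is klt on the generic fibre. Its non-klt locus thus lies in finitely many fibres and contains both $F_1$ and $F_2$. This contradicts Theorem~\ref{thm:connected}, so $\deg H\geq0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an even $q$ with $qR\subset\Z$, so that $f$ is a $q$-fibration. Let $Q$ be the index in Theorem~\ref{thm:conic}, and take $p(R)=\max\{7,2Q,p_1(q)\}$.

Suppose that $\dim Z=2$. By Theorem~\ref{thm:conic} and Lemma~\ref{lem:descent}, the base carries a $Q$-pair. Theorem~\ref{thm:surface} gives a complement of this pair whose index depends only on $Q$. Lemma~\ref{lem:descent} pulls it back to $X$.

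Suppose that $\dim Z=1$, so that $Z=\PP^1$. By Lemma~\ref{lem:transfer} we may replace $(X,B)$ by the model of Lemma~\ref{lem:mori}. Case (i) of that lemma has just been treated. In case (ii), combine Theorem~\ref{thm:delpezzo} with Lemmas~\ref{lem:curve} and~\ref{lem:descent}. A common multiple of the two indices serves as $n(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The nef divisor $-(K_X+B)$ is semiample. Since it is neither big nor numerically trivial, it defines a contraction onto a curve or a surface, to which Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
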